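\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Szeg\H o projection of model worm domains]{A short proof of the sharp estimates for the Szeg\H o projection on the distinguished boundary of model worm domains}
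\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sP$ be the Szeg\H o projection on the distinguished boundary of the model worm domain $D_\beta$, $\beta>\pi$, and let $\nu=\frac{\pi}{2\beta-\pi}$. Monguzzi and Peloso determined when $\sP$ is bounded on $L^p$ and on $W^{s,2}$, and found a necessary condition for boundedness on $W^{s,p}$.

We obtain their three theorems from one short argument. It shows that, for $s\ge0$ and $1<p<\infty$, the operator $\sP$ is bounded on $W^{s,p}$ if and only if $\frac{1-\nu}{2}+s<\frac1p<\frac{1+\nu}{2}$. The proof writes $\sP$ in terms of averages of dilations and rotations, and compares the decay of the averaging kernel with the growth of the dilations.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Fix $\beta>\pi$, and put $\mu=\beta-\frac\pi2$ and $\nu=\frac{\pi}{2\mu}\in(0,1)$. This note concerns the Szeg\H o projection on the distinguished boundary of the model worm domain
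$$
D_\beta=\Big\{(z_1,z_2)\in\bbC^2:\ \Re\big(z_1e^{-i\log|z_2|^2}\big)>0,\ \big|\log|z_2|^2\big|<\mu\Big\}.
$$

The domain $D_\beta$ is a limit of dilates of the smooth worm of K. Diederich and J.E. Forn\ae ss \cite{DF}. Following work of C. Kiselman \cite{Ki}, D. Barrett \cite{Ba} used it to prove that the Bergman projection of the smooth worm is unbounded on Sobolev spaces of high order. M. Christ \cite{Ch} then showed that Condition $R$ fails there.

For the Szeg\H o projection, A. Monguzzi \cite{M} treated the distinguished boundary of the biholomorphic copy
$$
D'_\beta=\Big\{(w,z_2)\in\bbC^2:\ \big|\Im w-\log|z_2|^2\big|<\tfrac\pi2,\ \big|\log|z_2|^2\big|<\mu\Big\},
$$
and found boundedness on $W^{s,p}$ for all $s\ge0$ and $1<p<\infty$. Monguzzi and M.M. Peloso \cite{MP} showed that on $D_\beta$ the range is limited, and they determined it when $s=0$ and when $p=2$. In the remaining cases they gave a necessary condition; their survey \cite{MP2} reports the same partial result. Our aim is a simpler proof of the theorems of \cite{MP}. The proof settles the remaining cases as well.

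\medskip

We first fix the definitions. Let $\bbT=\bbR/2\pi\bbZ$, $M=\bbR\times\bbT$ and $M_+=(0,\infty)\times\bbT$, with Lebesgue measure. Functions on $M_+$ are extended by zero to $M$. Let $R=(-\frac\pi2,\frac\pi2)\times(-\mu,\mu)$. The half-cylinders
$$
\big\{\big(re^{i(\tau+\sigma)},e^{\sigma/2+i\theta}\big):(r,\theta)\in M_+\big\},\qquad (\tau,\sigma)\in R,
$$
fill $D_\beta$. The four half-cylinders given by the corners of $R$ form the distinguished boundary $d_b(D_\beta)$, up to a null set. The induced surface measure on each half-cylinder is $e^{\sigma/2}dr\,d\theta$. We absorb this density, and a convenient phase, by writing
$$
f_{\tau,\sigma}(r,\theta)=e^{i(\tau+\sigma)/2+\sigma/4}\,f\big(re^{i(\tau+\sigma)},e^{\sigma/2+i\theta}\big).
$$
A function $g$ on $d_b(D_\beta)$ is identified with its four components $g^{\eps,\delta}=g_{\eps\pi/2,\,\delta\mu}$, where $\eps,\delta\in\{1,-1\}$. This identifies $L^2(d_b(D_\beta))$ isometrically with $L^2(M_+)^4$.

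The Hardy space $\sH^2(D_\beta)$ of \cite{MP} consists of the holomorphic functions $f$ on $D_\beta$ such that
$$
\sup_{0<\tau<\pi/2,\ 0\le\sigma<\mu}\ \sum_{\eps,\delta}\|f_{\eps\tau,\delta\sigma}\|^2_{L^2(M_+)}<\infty.
$$
The boundary values $f^{\eps,\delta}$ of $f$ are the $L^2$ limits of $f_{\eps\tau,\delta\sigma}$ as $(\tau,\sigma)\to(\frac\pi2,\mu)$. They exist and form a closed subspace of $L^2(d_b(D_\beta))$, as we prove in Section \ref{s:hardy}. The Szeg\H o projection $\sP$ is the orthogonal projection onto this subspace.

Throughout, $s\ge0$ and $1<p<\infty$. The Bessel potential space $W^{s,p}(M)$ has norm $\|g\|_{s,p}=\|(1-\p_x^2-\p_\theta^2)^{s/2}g\|_{L^p(M)}$. The space $W^{s,p}(d_b(D_\beta))$ is defined by the norm $\big(\sum_{\eps,\delta}\|g^{\eps,\delta}\|^p_{s,p}\big)^{1/p}$. Other conventions at the edge $r=0$ lead to the same theorem; see the final remarks.

\begin{theorem}\label{main}
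The projection $\sP$, defined on the dense subspace $L^2\cap W^{s,p}(d_b(D_\beta))$, extends to a bounded operator on $W^{s,p}(d_b(D_\beta))$ if and only if
\begin{equation}\label{range}
-\frac\nu2<\frac12-\frac1p\qquad\text{and}\qquad s+\frac12-\frac1p<\frac\nu2 .
\end{equation}
\end{theorem}

Theorems 1, 2 and 3 of \cite{MP} can be read off from \eqref{range}.

\begin{corollary}[Monguzzi--Peloso]
The following hold.
\begin{itemize}
\item[(i)] $\sP$ is bounded on $L^p(d_b(D_\beta))$ if and only if $\frac{2}{1+\nu}<p<\frac{2}{1-\nu}$.
\item[(ii)] $\sP$ is bounded on $W^{s,2}(d_b(D_\beta))$ if and only if $0\le s<\frac\nu2$.
\item[(iii)] If $\sP$ is bounded on $W^{s,p}(d_b(D_\beta))$, then $|s+\frac12-\frac1p|\le\frac\nu2$. If also $p\ge2$, then $0\le s+\frac12-\frac1p<\frac\nu2$.
\end{itemize}
\end{corollary}

The idea of the proof is as follows. The entries of $\sP$ are built from averages of the operators $g\mapsto e^{t/2}g(e^tx,\theta-ct)$, against kernels that decay at least like $e^{-\nu|t|/2}$. On $W^{s,p}$ the norms of these operators are at most a constant times the larger of $e^{(1/2-1/p)t}$ and $e^{(s+1/2-1/p)t}$. Condition \eqref{range} says exactly that the decay beats this growth. What is left is a truncated Hilbert transform at $t=0$.

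This one estimate replaces both regularity proofs of \cite{MP}. The first of these uses a Mellin--Fourier multiplier theorem, multipliers in two variables and transference to the cylinder. The second uses a separate analysis on the Fourier side with $A_2$ weights. For irregularity, the Sobolev embedding on the line replaces the estimates of Gagliardo seminorms. As far as we know, the sufficiency of \eqref{range} for $s>0$, $p\ne2$ is new.

Several ingredients come from earlier work. The description of $\sH^2(D_\beta)$ follows the method of \cite{Ki,Ba}, as adapted to Hardy spaces in \cite{M}. The resulting formula for $\sP$ is, up to normalization, that of \cite{MP}. The splitting of its entries into two factors, the kernel $1/\sinh$ and the use of a Gaussian test function also appear in \cite{MP}. Estimating an average over a group by a convolution on the line is the transference idea of Calder\'on \cite{Ca} and Coifman--Weiss \cite{CW}. It was developed for groups of exponential growth by Monniaux \cite{Mo} and Haase \cite{Ha}, and Section \ref{s:avg} is an elementary instance of their theory. For Mellin convolutions on Bessel potential spaces of the half-line, see Duduchava \cite{Du}. We use no result from these papers, only the five classical facts listed in Section \ref{s:avg}.

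\medskip

Section \ref{s:avg} contains the estimate for averages. In Section \ref{s:hardy} we compute $\sP$ and show that \eqref{range} is sufficient. In Section \ref{s:irr} we show that it is necessary.

\section{Averages of dilations and rotations}\label{s:avg}

We write $\widehat G(\xi)=\int_\bbR G(u)e^{-iu\xi}du$. The classical facts we need are these.

\begin{itemize}
\item[(A)] (M. Riesz; \cite[Ch. II]{St}.) The operators $G\mapsto\int_{\rho<|t|<1}G(\cdot+t)\frac{dt}{t}$ are bounded on $L^p(\bbR)$, uniformly in $\rho\in(0,1)$.

\item[(B)] (Interpolation; \cite[Ch. 6]{BL}, \cite[Ch. 7]{Tr}.) Give $W^{1,p}(M)$ the equivalent norm $\|g\|_p+\|\p_xg\|_p+\|\p_\theta g\|_p$. A linear operator of norm at most $N_0$ on $L^p(M)$ and at most $N_1$ on $W^{1,p}(M)$ has norm at most $C_{s,p}N_0^{1-s}N_1^s$ on $W^{s,p}(M)$, for $0\le s\le1$.

\item[(C)] (Sobolev; \cite[Ch. 6]{BL}.) $W^{s,p}(\bbR)\subset L^q(\bbR)$ if $p\le q<\infty$ and $\frac1p-\frac1q\le s$.

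\item[(D)] (Paley--Wiener; \cite[Ch. I]{PW}.) If $G$ is holomorphic in a strip $|\Im w|<L$ and $\sup_{|\alpha|<L}\|G(\cdot+i\alpha)\|_{L^2(\bbR)}<\infty$, then $G(\cdot+i\alpha)$ has Fourier transform $e^{-\alpha\xi}\widehat G(\xi)$.

\item[(E)] (\cite[3.981]{GR}.) For $\kappa>0$ and $\lambda\in\bbR$,
$$
\sech\frac{\pi\lambda}{\kappa}=\frac{\kappa}{2\pi}\int_\bbR\frac{e^{it\lambda}\,dt}{\cosh(\kappa t/2)},\qquad
\tanh\frac{\pi\lambda}{\kappa}=\lim_{\rho\to0}\frac{\kappa}{2\pi i}\int_{|t|>\rho}\frac{e^{it\lambda}\,dt}{\sinh(\kappa t/2)}.
$$
\end{itemize}

Fix $c\in\bbR$, and for a function $g$ on $M$ set
$$
U_tg(x,\theta)=e^{t/2}g(e^tx,\theta-ct),\qquad t\in\bbR.
$$

\begin{thm}\label{avg}
Let $0<\kappa\le1$, and let $k$ be a measurable function such that
\begin{equation}\label{kernel}
\Big|k(t)-\frac At\,\chi_{(-1,1)}(t)\Big|\le Ce^{-\kappa|t|/2}
\end{equation}
for some constants $A$ and $C$. Put $\gamma=\frac12-\frac1p$ and assume that
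\begin{equation}\label{range-k}
-\frac\kappa2<\gamma\le\gamma+s<\frac\kappa2 .
\end{equation}
Then the operators $T_\rho g=\int_{|t|>\rho}k(t)\,U_tg\,dt$ are bounded on $W^{s,p}(M)$, uniformly in $\rho\in(0,1)$.
\end{thm}

\begin{proof}
By \eqref{range-k} we have $s<1$. Clearly
$$
\|U_tg\|_p=e^{\gamma t}\|g\|_p,\qquad \p_xU_t=e^tU_t\p_x,\qquad \p_\theta U_t=U_t\p_\theta .
$$
Hence (B) gives
\begin{equation}\label{growth}
\|U_tg\|_{s,p}\le C\max\big(e^{\gamma t},e^{(\gamma+s)t}\big)\|g\|_{s,p}.
\end{equation}
Write $k(t)=\frac Ate^{-\gamma t}\chi_{(-1,1)}(t)+k_1(t)$. Then $|k_1(t)|\le Ce^{-\kappa|t|/2}$, so the contribution of $k_1$ is uniformly bounded by Minkowski's inequality, \eqref{growth} and \eqref{range-k}. It remains to consider
$$
L_\rho g(x,\theta)=\int_{\rho<|t|<1}e^{-\gamma t}U_tg(x,\theta)\frac{dt}{t}=\int_{\rho<|t|<1}e^{t/p}g(e^tx,\theta-ct)\frac{dt}{t}.
$$
On each half $\pm x>0$ of $M$, the substitution $G(u,\vartheta)=e^{u/p}g(\pm e^u,\vartheta-cu)$ preserves the $L^p$ norm and turns $L_\rho g$ into $\int_{\rho<|t|<1}G(u+t,\vartheta)\frac{dt}{t}$. By (A), applied for each $\vartheta$, the operators $L_\rho$ are uniformly bounded on $L^p(M)$. Next, $\p_\theta L_\rho=L_\rho\p_\theta$ and
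$$
\p_xL_\rho g=L_\rho\p_xg+\int_{\rho<|t|<1}\frac{e^t-1}{t}\,e^{-\gamma t}U_t\p_xg\,dt .
$$
The last term has $L^p$ norm at most $2(e-1)\|\p_xg\|_p$. So the $L_\rho$ are uniformly bounded on $W^{1,p}(M)$, and by (B) on $W^{s,p}(M)$.
\end{proof}

To recognize such averages we use the Mellin--Fourier transform
$$
\widetilde g(\xi,j)=\frac1{2\pi}\int_\bbR\int_\bbT e^{u/2}g(e^u,\theta)\,e^{-iu\xi-ij\theta}\,d\theta\,du .
$$
By Plancherel's theorem it is unitary from $L^2(M_+)$ onto $L^2(\bbR\times\bbZ)$. For a bounded function $m$ on $\bbR\times\bbZ$, let $\sT_m$ be the operator on $L^2(M_+)$ that multiplies $\widetilde g$ by $m$. The operator $U_t$ preserves $L^2(M_+)$, and a change of variables gives
\begin{equation}\label{symbol}
\widetilde{U_tg}(\xi,j)=e^{it(\xi-cj)}\,\widetilde g(\xi,j).
\end{equation}

\begin{cor}\label{mult}
Let $0<\kappa\le1$ and $c,\omega\in\bbR$, and put $\lambda=\xi-cj-\omega$. Let $m$ be either $\sech(\pi\lambda/\kappa)$ or $\tanh(\pi\lambda/\kappa)$. If \eqref{range-k} holds, then $\|\sT_mg\|_{s,p}\le C\|g\|_{s,p}$ for all $g\in L^2(M_+)\cap W^{s,p}(M)$.
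\end{cor}

\begin{proof}
Take, respectively,
$$
k(t)=\frac{\kappa}{2\pi}\,\frac{e^{-i\omega t}}{\cosh(\kappa t/2)}\qquad\text{or}\qquad k(t)=\frac{\kappa}{2\pi i}\,\frac{e^{-i\omega t}}{\sinh(\kappa t/2)} .
$$
Both satisfy \eqref{kernel}. By \eqref{symbol} and (E), on $L^2(M_+)$ we have $T_\rho=\sT_{m_\rho}$, where $m_\rho\to m$ pointwise as $\rho\to0$. The $m_\rho$ are uniformly bounded, by Theorem \ref{avg} with $s=0$ and $p=2$. Hence $T_\rho g\to\sT_mg$ in $L^2$. The bound $\|T_\rho g\|_{s,p}\le C\|g\|_{s,p}$ passes to the limit by weak compactness.
\end{proof}

\section{The Hardy space $\sH^2(D_\beta)$}\label{s:hardy}

From now on we write $\eta=\xi-\frac j2-\frac14$.

\begin{prop}\label{hardy}
The formula
\begin{equation}\label{slices}
\widetilde{f_{\tau,\sigma}}(\xi,j)=e^{-\tau\xi-\sigma\eta}\,a(\xi,j),\qquad(\tau,\sigma)\in R,
\end{equation}
defines a bijection between the functions $f\in\sH^2(D_\beta)$ and the measurable functions $a$ on $\bbR\times\bbZ$ such that
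\begin{equation}\label{weight}
\sum_{j\in\bbZ}\int_\bbR|a(\xi,j)|^2\cosh(\pi\xi)\cosh(2\mu\eta)\,d\xi<\infty .
\end{equation}
The boundary values of $f$ exist, and $\widetilde{f^{\eps,\delta}}=e^{-\eps\pi\xi/2-\delta\mu\eta}\,a$.
\end{prop}

\begin{proof}
The map $(w,z_2)\mapsto(e^w,z_2)$ is a biholomorphism of $D'_\beta$ onto $D_\beta$. Thus $f$ is holomorphic on $D_\beta$ exactly when $F(w,z_2)=e^{w/2}f(e^w,z_2)$ is holomorphic on $D'_\beta$. By definition,
\begin{equation}\label{fF}
e^{u/2}f_{\tau,\sigma}(e^u,\theta)=e^{\sigma/4}F\big(u+i(\tau+\sigma),e^{\sigma/2+i\theta}\big).
\end{equation}
Also, whenever \eqref{slices} holds,
$$
\sum_{\eps,\delta}\|f_{\eps\tau,\delta\sigma}\|_2^2=4\sum_{j\in\bbZ}\int_\bbR|a(\xi,j)|^2\cosh(2\tau\xi)\cosh(2\sigma\eta)\,d\xi .
$$
By monotone convergence, the Hardy space bound is then equivalent to \eqref{weight}.

Let $f\in\sH^2(D_\beta)$. The norms $\|f_{\tau,\sigma}\|_2$ are bounded on $R$; for $\tau=0$ this follows from Fatou's lemma. The slice of $D'_\beta$ over any $w$ with $|\Im w|<\beta$ is an annulus, so $F=\sum_jF_j(w)z_2^j$. Each $F_j$ is holomorphic in $|\Im w|<\beta$, since locally it is a Cauchy integral over a fixed circle. The $j$-th Fourier coefficient of \eqref{fF} in $\theta$ is
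$$
e^{\sigma(j/2+1/4)}F_j\big(u+i(\tau+\sigma)\big).
$$
Since $\tau+\sigma$ takes every value in $(-\beta,\beta)$ and $\sigma$ is bounded, $F_j$ satisfies the hypothesis of (D). This gives \eqref{slices} with $a(\xi,j)=\widehat{F_j}(\xi)$.

Conversely, let $a$ satisfy \eqref{weight}, and set
$$
F(w,z_2)=\frac1{2\pi}\sum_{j\in\bbZ}\int_\bbR a(\xi,j)\,e^{iw\xi}z_2^j\,d\xi .
$$
When $\Im w=\tau+\sigma$ and $|z_2|=e^{\sigma/2}$, we have $|e^{iw\xi}z_2^j|=e^{-\sigma/4-\tau\xi-\sigma\eta}$. So on a compact subset of $D'_\beta$ the integrand is dominated, for some $\rho>0$, by a constant times
$$
\big(|a|\,e^{\pi|\xi|/2+\mu|\eta|}\big)\cdot e^{-\rho(|\xi|+|\eta|)}.
$$
Both factors lie in $L^2(\bbR\times\bbZ)$. Hence $F$ is holomorphic, and \eqref{slices} follows from \eqref{fF} by Fourier inversion.

The last assertion follows from \eqref{slices} and \eqref{weight} by dominated convergence.
\end{proof}

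\subsection{The Szeg\H o projection $\sP$}

For $\eps,\eps'\in\{1,-1\}$ put $\Pi_{\eps,\eps'}(y)=e^{-(\eps+\eps')y/2}/(2\cosh y)$, that is,
\begin{equation}\label{Pi}
\Pi_{\eps,\eps}(y)=\tfrac12(1-\eps\tanh y),\qquad \Pi_{\eps,-\eps}(y)=\tfrac12\sech y .
\end{equation}

\begin{thm}\label{formula}
For $g\in L^2(d_b(D_\beta))$,
$$
(\sP g)^{\eps,\delta}=\sum_{\eps',\delta'}\sT_{\Pi_{\eps,\eps'}(\pi\xi)}\,\sT_{\Pi_{\delta,\delta'}(2\mu\eta)}\;g^{\eps',\delta'} .
$$
\end{thm}

\begin{proof}
Let $v(\xi,j)\in\bbC^4$ be the unit vector with components
$$
v^{\eps,\delta}=\frac{e^{-\eps\pi\xi/2}}{\sqrt{2\cosh(\pi\xi)}}\cdot\frac{e^{-\delta\mu\eta}}{\sqrt{2\cosh(2\mu\eta)}} .
$$
By Proposition \ref{hardy}, the transforms of the boundary values of $\sH^2(D_\beta)$ are exactly the products of $v$ with scalar functions in $L^2(\bbR\times\bbZ)$. This subspace is closed, and the orthogonal projection onto it is the pointwise map $\widetilde g\mapsto\langle\widetilde g,v\rangle_{\bbC^4}\,v$. Its matrix entries are $v^{\eps,\delta}v^{\eps',\delta'}=\Pi_{\eps,\eps'}(\pi\xi)\,\Pi_{\delta,\delta'}(2\mu\eta)$.
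\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Condition \eqref{range} is \eqref{range-k} with $\kappa=\nu$, and it implies \eqref{range-k} with $\kappa=1$. Apply Corollary \ref{mult} with $(\kappa,c,\omega)=(1,0,0)$, for which $\pi\lambda/\kappa=\pi\xi$, and with $(\kappa,c,\omega)=(\nu,\frac12,\frac14)$, for which $\pi\lambda/\kappa=2\mu\eta$. By \eqref{Pi}, every factor in Theorem \ref{formula} maps $L^2(M_+)\cap W^{s,p}(M)$ to itself, boundedly in the norm $\|\cdot\|_{s,p}$.
\end{proof}

\section{$L^p$ and Sobolev irregularity}\label{s:irr}

One test function serves for all $s$ and $p$. It is chosen to cancel the factor $\sech(\pi\xi)$ in an off-diagonal entry of $\sP$.

\begin{lem}\label{test}
There is a function $g$, lying in every space $W^{s,p}(d_b(D_\beta))$, such that $h=(\sP g)^{1,1}$ is independent of $\theta$ and, for some $c_0>0$,
\begin{equation}\label{lower}
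|h(r)|\ge c_0\,r^{-1/2}e^{-\nu|\log r|/2},\qquad r>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi(u)=e^{iu/4-u^2}$, and define two functions on $M_+$, independent of $\theta$, by
$$
g_0(r)=r^{-1/2}\phi(\log r),\qquad g_1(r)=r^{-1/2}\big[\phi(\log r+i\pi)+\phi(\log r-i\pi)\big].
$$
By (D), $\widetilde{g_1}=2\cosh(\pi\xi)\,\widetilde{g_0}$. Because of the factor $e^{-(\log r)^2}$, every derivative of $g_1$ tends to zero faster than any power of $r$, both at $0$ and at $\infty$. So the extension of $g_1$ by zero is a Schwartz function.

Let $g^{-1,-1}=g_1$, and let the other three components of $g$ vanish. Theorem \ref{formula} gives
$$
\widetilde h=\tfrac14\sech(\pi\xi)\sech(2\mu\eta)\,\widetilde{g_1}=\tfrac12\sech(2\mu\eta)\,\widetilde{g_0}.
$$
By (E) and \eqref{symbol} with $c=\frac12$,
$$
h(r)=\frac{\nu}{4\pi}\int_\bbR\frac{e^{-it/4}\,U_tg_0(r)}{\cosh(\nu t/2)}\,dt
=\frac{\nu}{4\pi}\,r^{-1/2+i/4}\int_\bbR\frac{e^{-(t+\log r)^2}}{\cosh(\nu t/2)}\,dt .
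$$
The last integrand is positive. On the interval $|t+\log r|\le1$ it is at least $e^{-1}e^{-\nu(1+|\log r|)/2}$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
The lower bound in \eqref{lower} is $c_0r^{-(1-\nu)/2}$ for $r<1$ and $c_0r^{-(1+\nu)/2}$ for $r>1$. Therefore
\begin{equation}\label{Lq}
h\in L^q(0,\infty)\quad\Longrightarrow\quad\frac{1-\nu}{2}<\frac1q<\frac{1+\nu}{2}.
\end{equation}
Suppose that $\sP$ is bounded on $W^{s,p}(d_b(D_\beta))$. Since $h$ is independent of $\theta$, we get $h\in W^{s,p}(\bbR)$. Taking $q=p$ in \eqref{Lq} gives the first inequality in \eqref{range}, and also $p<q_0:=\frac{2}{1-\nu}$. If the second inequality in \eqref{range} failed, we would have $\frac1p-\frac1{q_0}\le s$. Then (C) would give $h\in L^{q_0}$, contradicting \eqref{Lq}.
\end{proof}

\section*{Final remarks}

We defined the Sobolev norm by extending each component by zero. There are two other natural choices. One can take on each half-cylinder the space of restrictions of $W^{s,p}(M)$. One can also join the half-cylinders $\eps=\pm1$ along $r=0$ and take $W^{s,p}(M)$ on each of the two resulting cylinders. Theorem \ref{main} holds for both choices.

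For necessity, the test function belongs to all of these spaces, and the proof needs only that $h$ is the restriction to $r>0$ of a function in $W^{s,p}(\bbR)$. Such a function is obtained by averaging in $\theta$ any extension of $h$ in $W^{s,p}(M)$.

For sufficiency, note that \eqref{range} implies $s<\frac1p$. In that range multiplication by $\sgn x$ is bounded on $W^{s,p}(M)$, so the three spaces coincide, with equivalent norms. This multiplier property is classical, see \cite{Str}, and it also follows from Theorem \ref{avg}. Indeed, let $H$ be the Hilbert transform in $x$, let $g\in C_c^\infty(M)$, and put $\check g(x,\theta)=g(-x,\theta)$. Substituting $y=\pm e^tx$ in the integral defining $Hg$ gives, for $x\ne0$ and with $c=0$,
$$
(\sgn x)\,Hg=\lim_{\rho\to0}\frac1{2\pi}\int_{|t|>\rho}\Big(\frac{U_t\check g}{\cosh(t/2)}-\frac{U_tg}{\sinh(t/2)}\Big)\,dt .
$$
By Theorem \ref{avg} with $\kappa=1$, weak compactness and density, $(\sgn x)H$ is bounded on $W^{s,p}(M)$ for $s<\frac1p$. The operator $H$ is bounded there too, since it commutes with Bessel potentials. As $H^2=-I$, multiplication by $\sgn x$ is bounded.

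\end{document}
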